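\documentclass{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A first-order approach to the spectra of one-dimensional high-contrast periodic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cherednichenko, Cooper and Guenneau on the limit spectrum of a one-dimensional periodic operator with high contrast. When written for the solution and its flux, the equation is a small bounded perturbation of a fixed first-order system. The theorem on the whole line then follows from an integration by parts and the variation-of-constants formula. The same two steps determine the limit spectrum on any interval, for all boundary conditions in the original class. They show that the bounded-interval version of the theorem, which asserts that the limit is independent of the boundary conditions, is false without a further hypothesis. We prove it under a hypothesis that is necessary and sufficient, and give an explicit counterexample with Neumann conditions.
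\end{abstract}

\section{Introduction}

\subsection{Background}

Periodic composites with soft inclusions, whose modulus is of the order of the period squared, retain spectral gaps as the period vanishes. For a connected stiff component this was analysed by Zhikov \cite{Zh}. In one dimension the stiff component falls apart into layers, and Cherednichenko, Cooper and Guenneau \cite{CCG} found that every quasimomentum then contributes to the limit. Their main result says that the spectra converge to the band set $\Sigma$ of an explicit dispersion relation,
\begin{itemize}
\item[(I)] on the whole line \cite[Theorem 2.1]{CCG};
\item[(II)] on a bounded interval, whatever the boundary conditions \cite[Theorem 3.1]{CCG}.\footnote{All our references to statements and proofs in \cite{CCG} are to the arXiv version.}
\end{itemize}

We give an elementary proof of (I) in full generality. Statement (II) cannot be proved as it stands, because a short stiff layer at an end of the interval can trap a mode whose eigenvalue stays in a gap. Our argument yields the true limit in all cases (Theorem \ref{thm:interval}), and so proves (II) in exactly those cases in which it holds. Theorem \ref{thm:criterion} describes them by a single inequality.

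\subsection{The family of operators}\label{sec:setup}

Let $Q_0=(\alpha,\beta)\subset(0,1)$ have length $\ell<1,$ and put $m:=1-\ell.$ Denote by $\chi_0$ the indicator function of the ``soft'' set $F_0=Q_0+\mathbb{Z},$ and by $\chi_1=1-\chi_0$ that of the ``stiff'' set. Let $p>0$ be $1$-periodic, with $p,p^{-1}\in L^\infty(\R).$ Given an interval $(a,b),$ bounded or not, and a closed subspace $\mathfrak H$ of $H^1(a,b)$ containing $C_0^\infty(a,b),$ let $A^\ep$ be the self-adjoint operator in $L^2(a,b)$ generated by the form
\begin{equation}\label{form}
\int_a^b p(x/\ep)\bigl(\ep^2\chi_0(x/\ep)+\chi_1(x/\ep)\bigr)u'\,\overline{v'}\dd x,\qquad u,v\in\mathfrak H.
\end{equation}
We follow the convention of \cite{CCG}: if $a$ or $b$ lies inside a soft layer, the factor $\ep^2$ is replaced by $1$ on that layer, which is then counted as stiff.

Let $S^\ep$ be the spectrum of $A^\ep.$ For real $\lambda$ we have
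\begin{equation}\label{dist}
d_\ep(\lambda):=\mathrm{dist}(\lambda,S^\ep)=\inf_{0\ne u\in\mathrm{dom}\,A^\ep}\frac{\|(A^\ep-\lambda)u\|}{\|u\|}.
\end{equation}
As usual, $\lim S^\ep=S$ means that $d_\ep(\lambda)\to0$ for $\lambda\in S$ and $\liminf d_\ep(\lambda)>0$ for $\lambda\notin S.$ Limits are taken along an arbitrary sequence $\ep\to0.$ The number $\lambda\in\R$ is fixed in each argument, constants $C$ do not depend on $\ep,$ and $\|\cdot\|,$ $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2.$

We work in the variable $y=x/\ep-(\alpha+\beta-1)/2,$ in which the periodic stiff layers are centred at the integers. The interval $(a,b)$ becomes $D=(y_a,y_b).$ We keep the symbols $p,\chi_0,\chi_1$ for the coefficients in this variable, with the above convention at the ends of $D.$ Then $A^\ep u=-w',$ where
\[
w:=p(\chi_0+\ep^{-2}\chi_1)u'\in H^1(D)
\]
is the flux of $u\in\mathrm{dom}\,A^\ep.$

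Let $E\subset\{a,b\}$ be the set of finite endpoints. Since $\mathfrak H\supset H_0^1(a,b),$ the space $\mathfrak H$ consists of the $H^1$-functions whose boundary values lie in some subspace $L\subset\C^E.$ Let $P$ be the orthogonal projection onto $L.$ For a pair $V=(v,\omega)$ set
\[
\Gamma_0V:=\bigl(v(y_a),v(y_b)\bigr),\qquad\Gamma_1V:=\bigl(\omega(y_a),-\omega(y_b)\bigr),\qquad
\mathcal B:=(I-P)\Gamma_0+P\Gamma_1,
\]
omitting the entries at infinite endpoints. The pair $U=(u,w)$ satisfies $\Gamma_0U\in L$ and the natural boundary condition $\Gamma_1U\perp L,$ that is, $\mathcal BU=0.$ On the whole line this condition is void.

\subsection{The strategy, and its relation to earlier work}

Define
\[
TV:=\bigl(-\omega'-\lambda v,\ v'-p^{-1}\chi_0\,\omega\bigr),\qquad V=(v,\omega).
\]
If $(A^\ep-\lambda)u=f$ and $U=(u,w),$ then
\begin{equation}\label{key}
TU=\bigl(f,\ \ep^2p^{-1}\chi_1w\bigr),\qquad\mathcal BU=0.
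\end{equation}
The contrast now appears only in a multiplication operator of norm $O(\ep^2),$ however long $D$ may be. Integration by parts gives
\begin{equation}\label{sym}
\langle TU,V\rangle=\langle U,TV\rangle\qquad\mbox{for }U,V\in H^1(D)^2\mbox{ with }\mathcal BU=\mathcal BV=0.
\end{equation}
In a band, the system $TV=0$ has a bounded solution, which we cut off and insert in (\ref{sym}). In a gap, $T$ has an exponentially decaying Green function, which we apply to (\ref{key}).

The argument of \cite{CCG} uses two-scale convergence on multiple cells, the Floquet--Bloch decomposition and continuity of the limit band functions. For (II) it also uses Bloch measures and a Poincar\'e inequality that is uniform in the quasimomentum. Statement (I) was later recovered from stronger, norm-resolvent estimates, obtained by boundary triples in \cite{CK} (for piecewise constant coefficients) and by asymptotic expansions on the Floquet fibres in \cite{CCC}. One can also obtain (I) by passing to the limit in the Floquet discriminant of $A^\ep,$ as the calculation opening \cite[Section 2]{CCG} suggests. That route needs the spectral theory of periodic operators \cite{Ea} and a separate argument at the band edges. None of these tools is used below. The only fact about spectra needed for the convergence proofs is (\ref{dist}).

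The individual devices that we use are classical. First-order systems in which the reciprocal of the leading coefficient vanishes on intervals go back to Atkinson \cite[Chapter 8]{At}. Cutting off a Bloch wave is Weyl's construction. The Green function is that of an exponential dichotomy \cite{Co}, a standard tool for problems on long intervals, see {\it e.g.} \cite{SS}. The limit transfer matrix and the description of $\Sigma$ by its trace appear in \cite{CCC}, and regular dependence on the contrast, for a fixed geometry, is proved by other means in \cite{GKV}. Limit spectrum created by a boundary is known in high-frequency homogenisation \cite{AC,CZ} and for high-contrast convolution operators \cite{CPV}. What we add is the use of (\ref{key}) to treat all intervals together, and the resulting correction of (II).

\section{The limit spectrum on the whole line}\label{sec:line}

Consider the periodic system $TV=0$ on $\R,$ that is,
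\begin{equation}\label{system}
v'=p^{-1}\chi_0\,\omega,\qquad\omega'=-\lambda v.
\end{equation}
Its coefficient matrix is bounded and has zero trace. Hence Wronskians are constant, and the real matrix $M:V(0)\mapsto V(1)$ has determinant one. Put
\[
\Delta(\lambda):=\tfrac12\,\mathrm{tr}\,M,\qquad
\Sigma:=\{\lambda\in\R:|\Delta(\lambda)|\le1\}.
\]
Thus $\Sigma$ is the union over $\theta\in[0,1)$ of the solution sets of $\Delta(\lambda)=\cos2\pi\theta.$ If $p=1$ on $F_0$ and $\lambda=k^2,$ then
\begin{equation}\label{M}
M=\begin{pmatrix}1&0\\-\lambda m/2&1\end{pmatrix}
\begin{pmatrix}\cos k\ell&k^{-1}\sin k\ell\\-k\sin k\ell&\cos k\ell\end{pmatrix}
\begin{pmatrix}1&0\\-\lambda m/2&1\end{pmatrix},
\end{equation}
and this equation is the dispersion relation of \cite{CCG}:
\begin{equation}\label{disp}
\cos k\ell-\tfrac12mk\sin k\ell=\cos2\pi\theta.
\end{equation}
For other $p,$ to which (\ref{disp}) does not apply, the limit is described in \cite{CCG} as the union of the spectra of certain cell operators. We check in the Appendix that this union is $\Sigma.$

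\begin{theorem}\label{thm:line}
If $(a,b)=\R,$ then $\lim S^\ep=\Sigma.$
\end{theorem}

The following lemma, and the first half of the proof of the theorem, hold for every $(a,b)$ and $\mathfrak H.$

\begin{lemma}\label{lem:trial}
Let $V=(v,\omega)\in H^1(D)^2$ satisfy $\mathcal BV=0$ and $\chi_1v'=0.$ Then
\[
\min\{d_\ep(\lambda),1\}\,\|v\|\le C\bigl(\|TV\|+\ep\|V\|\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\delta:=\min\{d_\ep(\lambda),1\}>0.$ Let $u=(A^\ep-\lambda)^{-1}v$ and $U=(u,w).$ We have $\|u\|\le\|v\|/\delta$ and
\[
\int_Dp^{-1}(\chi_0+\ep^2\chi_1)|w|^2\dd y=\langle A^\ep u,u\rangle=\lambda\|u\|^2+\langle v,u\rangle,
\]
so $\|u\|+\|\chi_0w\|+\ep\|\chi_1w\|\le C\|v\|/\delta.$ The second component of $TV$ vanishes on the stiff layers. Therefore (\ref{key}) and (\ref{sym}) give
\[
\|v\|^2=\langle U,TV\rangle-\ep^2\langle p^{-1}\chi_1w,\omega\rangle\le C\delta^{-1}\|v\|\bigl(\|TV\|+\ep\|V\|\bigr),
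\]
as required.
\end{proof}

{\it Proof of Theorem \ref{thm:line}.}

{\it Bands.} Let $\lambda\in\Sigma.$ Then $M$ has an eigenvalue $z$ with $|z|=1,$ and (\ref{system}) has a solution $W\ne0$ with $W(y+1)=zW(y).$ The first component of a non-zero solution cannot vanish throughout a soft layer, since by (\ref{system}) the second would vanish there too.

Take $n$ consecutive soft layers in $D,$ where $n\to\infty$ as $\ep\to0.$ Let $\zeta$ rise linearly from $0$ to $1$ across the first of them, fall linearly to $0$ across the last, equal $1$ in between and vanish elsewhere. Lemma \ref{lem:trial} applies to $V=\zeta W.$ Since $|TV|=|\zeta'||W|,$ we have
\[
\|TV\|\le C,\qquad\|V\|\le C\sqrt n,\qquad\|v\|\ge C^{-1}\sqrt n.
\]
Hence $\min\{d_\ep(\lambda),1\}\le C(n^{-1/2}+\ep)\to0.$

{\it Gaps.} Let $\lambda\notin\Sigma.$ Then $M$ has real eigenvalues $z^{\pm1}$ with $|z|=e^{-\nu}<1.$ Its eigenvectors generate real solutions $W_\pm$ of (\ref{system}) with $W_\pm(y+1)=z^{\pm1}W_\pm(y).$ After normalisation,
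\begin{equation}\label{floquet}
\det(W_+,W_-)=1,\qquad|W_\pm(y)|\le Ce^{\mp\nu y}.
\end{equation}
For $G\in L^2(D)^2$ put
\[
(RG)(y):=W_+(y)\int_{y_a}^yW_-\cdot G\dd t+W_-(y)\int_y^{y_b}W_+\cdot G\dd t.
\]
Differentiation shows that $TRG=G.$ The kernel of $R$ is bounded by $Ce^{-\nu|y-t|},$ so the Young and Cauchy--Schwarz inequalities give
\begin{equation}\label{green}
\|RG\|+\sup|RG|\le C\|G\|.
\end{equation}
Let $u\in\mathrm{dom}\,A^\ep$ and $U=(u,w).$ Then $U-RTU$ solves (\ref{system}), so it is a combination of $W_+$ and $W_-.$ It is square integrable on $\R,$ and hence zero. By (\ref{green}) and (\ref{key}),
\begin{equation}\label{absorb}
\|U\|\le C\|TU\|\le C\|(A^\ep-\lambda)u\|+C\ep^2\|U\|.
\end{equation}
For small $\ep$ the last term is absorbed on the left, and (\ref{dist}) gives $\liminf d_\ep(\lambda)>0.$ This proves Theorem \ref{thm:line}. \hfill$\square$

\section{The limit spectrum on an interval with endpoints}\label{sec:interval}

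Now let $(a,b)$ be a bounded interval or a half-line. The only new point is that $U-RTU$ need not vanish. It is determined by the boundary conditions, through a matrix of order at most two.

\subsection{Convergence for general boundary conditions}

Let the first soft layer of $D$ begin at $n_a+m/2,$ and let the last one end at $n_b-m/2,$ where $n_a,n_b\in\mathbb Z.$ Here and below, only the quantities attached to finite endpoints are used. Put
\[
s_a^\ep:=n_a-y_a,\qquad s_b^\ep:=y_b-n_b.
\]
Thus {\it $s_e^\ep$ is the length of the stiff end layer at $e,$ minus half the length of an interior stiff layer.} The end layers have length less than one, so these numbers are bounded. After passing to a subsequence we may assume that
\begin{equation}\label{ends}
s_e^\ep\to s_e,\qquad e\in E.
\end{equation}
For $\lambda\notin\Sigma,$ denote by $(\xi_a,\eta_a)$ and $(\xi_b,-\eta_b)$ the eigenvectors of $M$ that generate $W_+$ and $W_-.$ Define a linear map $K=K(\lambda)$ of $\C^E$ by
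\[
Kc:=(I-P)\bigl(\xi_ec_e\bigr)_{e\in E}+P\bigl((\eta_e+\lambda s_e\xi_e)c_e\bigr)_{e\in E},
\]
and let $\Sigma_\partial:=\{\lambda\in\R\setminus\Sigma:\det K(\lambda)=0\}.$ This set does not depend on the normalisation of the eigenvectors.

\begin{theorem}\label{thm:interval}
For all $p$ and $\mathfrak H$ as in Section \ref{sec:setup}, and along every sequence satisfying (\ref{ends}), one has $\lim S^\ep=\Sigma\cup\Sigma_\partial.$
\end{theorem}

\begin{proof}
We have already shown that $d_\ep(\lambda)\to0$ for $\lambda\in\Sigma.$ Let $\lambda\notin\Sigma.$ Continue $W_\pm$ from the interior of $D$ across the end layers as solutions of $TW=0.$ These layers have length less than one, so (\ref{floquet}) and (\ref{green}) remain valid on $D.$ The solutions $W_a:=z^{-n_a}W_+$ and $W_b:=z^{n_b}W_-$ satisfy
\[
|W_e(y)|\le C\exp\bigl(-\nu|y-y_e|\bigr),\qquad y\in\overline D,
\]
and the $W_e,$ $e\in E,$ span the square integrable solutions of $TW=0$ on $D.$

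On a stiff layer $v$ is constant and $\omega$ has slope $-\lambda v.$ The entries of $\Gamma_0W_e$ and $\Gamma_1W_e$ at $e$ are therefore $\xi_e$ and $\eta_e+\lambda s_e^\ep\xi_e.$ The entries at the other endpoint, if there is one, tend to zero. Thus
\begin{equation}\label{BK}
\mathcal B\sum_{e\in E}c_eW_e=\bigl(K+o(1)\bigr)c,\qquad c\in\C^E.
\end{equation}

{\it Case I: $K$ is invertible.} For $u\in\mathrm{dom}\,A^\ep$ write $U=RTU+\sum c_eW_e.$ Since $\mathcal BU=0,$ relations (\ref{BK}) and (\ref{green}) give $|c|\le C\|TU\|$ for small $\ep.$ Hence (\ref{absorb}) holds again, and $\liminf d_\ep(\lambda)>0.$

{\it Case II: $Kc=0$ for some $c\ne0.$} Then $W=\sum c_eW_e$ satisfies $TW=0$ and $\mathcal BW\to0.$ We remove the small boundary error as follows. Let $\zeta_e$ equal $1$ on the end layer at $e,$ fall linearly from $1$ to $0$ across the adjacent soft layer, and vanish elsewhere. Put $Z=\sum\zeta_eZ_e,$ where the constant vectors $Z_e\in\C^2$ are determined by
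\[
\Gamma_0Z=(I-P)\mathcal BW,\qquad\Gamma_1Z=P\mathcal BW.
\]
Then $\mathcal BZ=\mathcal BW$ and $Z_e\to0.$ So $V=W-Z$ satisfies the hypotheses of Lemma \ref{lem:trial}, with $\|TV\|\to0$ and $\|V\|\le C.$ Choose $e$ with $c_e\ne0.$ On the soft layer nearest to $e$ we have $V=c_eW_e+o(1),$ and the first component of $W_e$ is there a translate of a fixed non-zero function. Hence $\liminf\|v\|>0,$ and the lemma gives $d_\ep(\lambda)\to0.$
\end{proof}

\subsection{When the limit is given by the dispersion relation}

For the coefficients to which (\ref{disp}) applies, the set $\Sigma_\partial$ can be computed.

\begin{theorem}\label{thm:criterion}
Let $p=1$ on $F_0,$ and let $\ep\to0$ along any sequence. The spectra $S^\ep$ converge to the union over $\theta\in[0,1)$ of the solution sets of (\ref{disp}) if and only if
\begin{equation}\label{criterion}
\liminf_{\ep\to0}\ \sum_{e\in E}s_e^\ep\,|u(e)|^2\ge0\qquad\mbox{for every }u\in\mathfrak H.
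\end{equation}
If (\ref{criterion}) fails, then along a subsequence the limit contains infinitely many further points.
\end{theorem}

\begin{proof}
Every subsequence has a further subsequence satisfying (\ref{ends}), so it suffices to argue under that assumption. Then (\ref{criterion}) says that the Hermitian map $B:=P\,\mathrm{diag}(s_e)|_L$ of $L$ is non-negative. Since $A^\ep\ge0$ and $0\in\Sigma,$ only the values $\lambda=k^2$ with $k>0$ and $|\Delta|>1$ need to be examined.

For these values, both $\Delta-z$ and $\Delta-\cos k\ell=-\frac12mk\sin k\ell$ are non-zero and have the sign of $\Delta.$ Hence
\[
h:=\frac{z-\Delta}{k\sin k\ell}>0.
\]
By (\ref{M}), the first row of $M$ is $(\Delta,\,k^{-1}\sin k\ell).$ As $z^{-1}-\Delta=\Delta-z,$ the eigenvectors satisfy $\eta_e=\lambda h\xi_e$ and $\xi_e\ne0.$ In terms of $g:=(\xi_ec_e)_{e\in E},$ the equation $Kc=0$ now reads $g\in L,$ $Bg=-hg.$ Thus
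\begin{equation}\label{edge}
\lambda\in\Sigma_\partial\quad\Longleftrightarrow\quad -h\mbox{ is an eigenvalue of }B.
\end{equation}
If $B\ge0,$ then $\Sigma_\partial$ is empty, and Theorem \ref{thm:interval} gives $\lim S^\ep=\Sigma.$

For the converse, consider the function
\[
\frac{\Delta^2-1}{k^2\sin^2k\ell}=\frac{m^2}{4}-\frac{m\cot k\ell}{k}-\frac1{k^2}.
\]
Where it is positive, $\lambda\notin\Sigma$ and it equals $h^2,$ because $(z-\Delta)^2=\Delta^2-1.$ On each interval $(j-1)\pi<k\ell<j\pi,$ $j=1,2,\dots,$ it runs continuously from $-\infty$ to $+\infty.$ So $h$ takes every positive value on each of these intervals. If $B$ has a negative eigenvalue, then $\Sigma_\partial$ is infinite by (\ref{edge}).
\end{proof}

Condition (\ref{criterion}) always holds for Dirichlet conditions. It holds for periodic and quasiperiodic conditions when $(b-a)/\ep$ is an integer, since $s_a^\ep+s_b^\ep$ is then an integer not less than $-m>-1.$ For Neumann conditions it holds precisely when each stiff end layer is asymptotically at least half as long as an interior one.

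\section{An example with an eigenvalue in a gap}\label{sec:example}

The failure of (II) can be checked without any of the preceding results. Let $p\equiv1,$ $(a,b)=(0,1),$ $\mathfrak H=H^1(0,1)$ and $\ep=1/N,$ $N\in\mathbb N.$ Put
\[
k_*=\frac{5+\pi}{2},\qquad\alpha=\frac1{2k_*},\qquad\beta=1-\frac2{k_*}.
\]
Both endpoints lie inside stiff layers, as required in \cite{CCG}. We have $k_*\ell=\pi/2$ and $k_*m=5/2,$ so the left-hand side of (\ref{disp}) equals $-5/4$ at $k_*.$ Thus $k_*^2\notin\Sigma.$

In the unshifted variable $x/\ep\in(0,N),$ let $(u,w)$ solve
\[
u'=(\chi_0+\ep^2\chi_1)w,\qquad w'=-k^2u,\qquad u(0)=1,\quad w(0)=0.
\]
The real number $w(1)$ depends continuously on $(\ep,k),$ including at $\ep=0.$ Solving across the three layers of the cell at $\ep=0,$ and using $\alpha(1-\beta)=k_*^{-2},$ we find
\[
w(1)\big|_{\ep=0}=-k\Bigl[\bigl(1-k^2/k_*^2\bigr)\sin k\ell+mk\cos k\ell\Bigr].
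\]
Both terms in the bracket change from positive to negative at $k_*.$ Hence for small $\ep$ there are numbers $k_\ep\to k_*$ at which $w(1)=0.$ For $k=k_\ep$ the vector $(u(1),w(1))$ is a multiple of $(u(0),w(0)),$ so periodicity gives $w(N)=0.$ Therefore $u$ is a Neumann eigenfunction, and
\[
S^\ep\ni k_\ep^2\longrightarrow k_*^2\notin\Sigma.
\]
This agrees with (\ref{edge}), since here $z=-1/2$ and $h=3/(4k_*)=-s_a.$

The proof of (II) in \cite{CCG} ends with an identity that expresses a limit $\lambda$ of eigenvalues as an average of the band functions with respect to a probability measure. It is then inferred that $\lambda$ is a value of one of these functions. That step is not valid, as an average over several bands may lie in a gap.

\section*{Appendix}

We identify $\Sigma$ with the set used in \cite{CCG} for general $p.$ In the unshifted variable, let
\[
\mathcal V(\theta):=\bigl\{v\in H^1(0,1):\ v(1)=e^{2\pi{\rm i}\theta}v(0),\ \chi_1v'=0\bigr\}.
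\]
The cell operator $A(\theta)$ is generated by the form $\int_{Q_0}pv'\overline{\varphi'}$ on $\mathcal V(\theta)$ and acts in the $L^2(0,1)$-closure of this space. Its spectrum consists of eigenvalues, since $H^1(0,1)$ is compactly embedded in $L^2(0,1).$

For $\lambda\in\C,$ $v,\varphi\in\mathcal V(\theta)$ and any primitive $\omega$ of $-\lambda v,$ integration by parts gives
\[
\int_{Q_0}pv'\overline{\varphi'}-\lambda\int_0^1v\overline\varphi
=\int_{Q_0}(pv'-\omega)\overline{\varphi'}+\bigl(e^{-2\pi{\rm i}\theta}\omega(1)-\omega(0)\bigr)\overline{\varphi(0)}.
\]
If $V=(v,\omega)\ne0$ solves (\ref{system}) and $V(1)=e^{2\pi{\rm i}\theta}V(0),$ then the right-hand side vanishes, and $v$ is an eigenfunction of $A(\theta).$ Conversely, let $v$ be an eigenfunction. Taking $\varphi\in C_0^\infty(Q_0)$ shows that $pv'-\omega$ is constant on $Q_0,$ and we choose the primitive that makes this constant zero. Taking $\varphi$ with $\varphi(0)=1$ then shows that $(v,\omega)$ is a solution of the above kind.

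Such a solution exists if and only if $e^{2\pi{\rm i}\theta}$ is an eigenvalue of $M,$ that is, $\Delta(\lambda)=\cos2\pi\theta.$ In particular, all roots of this equation are real, and
\[
\Sigma=\bigcup_{\theta\in[0,1)}\sigma\bigl(A(\theta)\bigr).
\]

\end{document}
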